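\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\newcommand{\vfi}{\varphi}
\newcommand{\U}{\Upsilon}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lem}[theorem]{\sc Lemma}
\newtheorem{prop}[theorem]{\sc Proposition}
\newtheorem{cor}[theorem]{\sc Corollary}
\newtheorem{ex}[theorem]{\sc Example}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\title[Central products and $\nu(G)$]{On central product decompositions of the group $\nu(G)$ and of its verbal subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a group and let $\nu(G)$ be Rocco's extension of the non-abelian tensor square $G\otimes G$ by $G\times G$. It is known that $\nu(G)'$ is a central product of three copies of $G\otimes G$. We extend this decomposition to the whole group, up to isoclinism, and to the verbal subgroup of every set $w$ of commutator words. Namely, we construct a group $H$ with $H'\simeq G\otimes G$ and with the same laws as $\nu(G)$, such that $\nu(G)$ is isoclinic to a normal subgroup of a central product of three copies of $H$, and $w(\nu(G))$ is a central product of three copies of $w(H)$. We determine exactly when the decomposition comes from an embedding of $\nu(G)$, and exactly which words admit such decompositions, both in $\nu(G)$ and in Sidki's group $\chi(G)$. As an application, if $G$ is finite and $|G:G'|$ is odd, then the exponent of $\nu(G)$ is the least exponent of a cover of $G$.
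\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group and let $g\mapsto g^{\vfi}$ be an isomorphism onto a second copy $G^{\vfi}$. With the conventions $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$, Rocco \cite{NR1} defined $\nu(G)$ as
\[
\langle G\cup G^{\vfi}\mid [g,h^{\vfi}]^{x}=[g^x,(h^x)^{\vfi}]=[g,h^{\vfi}]^{x^{\vfi}},\ g,h,x\in G\rangle .
\]
He showed that $g\otimes h\mapsto[g,h^{\vfi}]$ identifies the non-abelian tensor square $G\otimes G$ of Brown and Loday \cite{BL} with $[G,G^{\vfi}]$. The quotient of this subgroup by $\Delta(G)=\langle[g,g^{\vfi}]\mid g\in G\rangle$ is the exterior square $G\wedge G$. A close relative of $\nu(G)$ is Sidki's weak commutativity group \cite{Sidki},
\[
\chi(G)=\langle G\cup G^{\vfi}\mid [g,g^{\vfi}]=1,\ g\in G\rangle .
\]

We fix some terminology. A set of words is a subset $w$ of the free group $F_\infty$ on $x_1,x_2,\dots$, and $w(Y)$ is the corresponding verbal subgroup of a group $Y$. The elements of $F_\infty'$ are called commutator words. We write $Y^n$ for the subgroup generated by the $n$th powers. A group $P$ is the central product of subgroups $P_1,P_2,P_3$ if $P=P_1P_2P_3$ and $[P_i,P_j]=1$ for $i\neq j$. Each factor then meets the product of the other two inside $Z(P)$.

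Let $\rho\colon\nu(G)\to G$ send both $g$ and $g^{\vfi}$ to $g$, and put $\Theta(G)=\ker\rho$,
\[
\U_1(G)=[G,G^{\vfi}],\quad \U_2(G)=[\Theta(G),G],\quad \U_3(G)=[\Theta(G),G^{\vfi}],
\]
and $\mu(G)=\U_1(G)\cap\Theta(G)$. Bastos, de Oliveira, Monetta and Rocco \cite[Theorem A]{BOMR} proved that each $\U_i(G)$ is isomorphic to $G\otimes G$, that $\nu(G)'$ is their central product, and that $\nu(G)'/\mu(G)\simeq G'\times G'\times G'$. From this they obtained factorizations of the terms of the derived and lower central series of $\nu(G)$.

Our main result shows that a single group lies behind all these factorizations, and that it governs every commutator word as well as the group $\nu(G)$ itself.

\begin{thmA}
Let $G$ be a group. There exist a group $H$, a central product $P=H_1H_2H_3$ of three copies of $H$, a normal subgroup $S$ of $P$ with $S'=P'$, and an epimorphism $\sigma\colon S\to\nu(G)$ with the following properties.
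\begin{itemize}
\item[(a)] The map $\sigma$ sends $P'$ isomorphically onto $\nu(G)'$, and $H_i'$ onto $\U_i(G)$. In particular, $H'\simeq G\otimes G$ and $\nu(G)$ is isoclinic to $S$.
\item[(b)] For every set $w$ of commutator words, $w(\nu(G))$ is the central product of the three normal subgroups
\[
w(\nu(G))\cap\U_i(G)=\sigma(w(H_i))\simeq w(H).
\]
Its quotient by $w(\nu(G))\cap\mu(G)$ is $w(G)\times w(G)\times w(G)$.
\item[(c)] The groups $H$ and $\nu(G)$ satisfy exactly the same laws, and $H$ is finite if $G$ is finite.
\end{itemize}
\end{thmA}

The theorem of \cite{BOMR} quoted above is the case $w=\{[x_1,x_2]\}$. Part (b) also applies, for instance, to all outer commutator words, to Engel words and to their powers. The group $H$ is built explicitly from a free presentation of $G$.

It is natural to ask whether the isoclinism can be dispensed with, so that $\nu(G)$ itself lies in such a central product. This is not always possible, and we identify the obstruction.

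\begin{thmB}
For a group $G$ the following are equivalent.
\begin{itemize}
\item[(a)] The group $\nu(G)$ is a subgroup of a central product $P_1P_2P_3$ with $\U_i(G)\le P_i$ for $i=1,2,3$.
\item[(b)] We have $g^n\otimes g=1$ whenever $g\in G$ and $g^n\in G'$.
\end{itemize}
If these conditions hold and $G^{ab}$ is a direct sum of cyclic groups, then the $P_i$ can be chosen isomorphic, with $P_i'=\U_i(G)$.
\end{thmB}

Condition (b) holds if $G^{ab}$ has no element of order $2$, and it fails for the quaternion group $Q_8$.

In $\chi(G)$ the analogues of the $\U_i(G)$ are usually called $D$, $L_1$ and $L_2$. Bastos, de Oliveira and Ortega \cite{BOO} proved that they are isomorphic modulo Sidki's subgroup $R(G)=[L_1,G^{\vfi}]$, and that $\chi(G)^{(k)}$ is the central product of $D^{(k-1)}$, $L_1^{(k-1)}$ and $L_2^{(k-1)}$ for $k\ge3$. They also gave an example with $[L_1,L_2]\ne1$. We show that $D\simeq L_1\simeq L_2$ holds in $\chi(G)$ itself (Lemma \ref{lem:alpha}), and we find the exact range of words for both constructions.

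\begin{thmC}
Let $w$ be a set of words.
\begin{itemize}
\item[(a)] The group $w(\nu(G))$ is a central product of three isomorphic subgroups for every $G$ if and only if $w\subseteq F_\infty'$.
\item[(b)] The group $w(\chi(G))$ is a central product of three isomorphic subgroups for every $G$ if and only if $w\subseteq F_\infty''$.
\end{itemize}
\end{thmC}

Theorems A and B are proved in Section 2, and Theorem C in Section 3. In Section 4 we apply the results to the nilpotency class, the derived length and the exponent of $\nu(G)$.

\section{The structure of $\nu(G)$: verbal subgroups and covers}

In the first two subsections $E$ stands for either $\nu(G)$ or $\chi(G)$. We define $\rho$, $\Theta$, $\U_i$ and $\mu$ in $E$ by the formulae of the introduction, omitting $G$ when it is understood.

\subsection{The subgroups $\U_i$}

We shall use the following known facts. For (a) and (b) see \cite[Section 2]{NR2}, \cite[Lemma 2.1]{BOMR} and \cite[Section 4]{Sidki}. For (c) and (d) see \cite{BL}, \cite{BJR} and \cite[Section 3]{NR2}.

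\begin{lem}\label{lem:known}
Let $G$ be a group.
\begin{itemize}
\item[(a)] In both $\nu(G)$ and $\chi(G)$ we have $[\U_1,\Theta]=1$.
\item[(b)] In $\nu(G)$ we have $[\U_2,G^{\vfi}]=[\U_2,\U_3]=1$, and $\mu$ is central.
\item[(c)] The central elements $\delta(g)=[g,g^{\vfi}]$ and $\beta(g,h)=[g,h^{\vfi}][h,g^{\vfi}]$ of $\nu(G)$ depend only on $gG'$ and $hG'$. The map $\beta$ is multiplicative in each variable, and $\delta(gh)=\delta(g)\delta(h)\beta(g,h)$.
\item[(d)] If $A$ is abelian, then $\nu(A)'=\U_1(A)$ is central in $\nu(A)$ and is the ordinary tensor square $A\otimes_{\mathbb Z}A$. If $G$ is finite, then so is $\nu(G)$.
\end{itemize}
\end{lem}

Following Sidki, we consider three homomorphisms $\rho_i\colon E\to G$, where $(\rho_1,\rho_2,\rho_3)$ is given by
\[
g\mapsto(g,g,1),\qquad g^{\vfi}\mapsto(g,1,g).
\]
Thus $\rho_1=\rho$. Every $u\in E$ has a unique expression
\begin{equation}\label{eq:normal}
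u=t\,g\,h^{\vfi}\qquad(t\in\U_1,\ g,h\in G),
\end{equation}
in which $g=\rho_2(u)$ and $h=\rho_3(u)$. For $t\in\U_1$ put
\[
\alpha_1(t)=t,\qquad\alpha_2(t)=t^{-1}\rho(t),\qquad\alpha_3(t)=t^{-1}\rho(t)^{\vfi}.
\]
Maps of this kind are familiar from the theory of crossed modules, and $\alpha_2$ is a variant of the isomorphism obtained in \cite{BOMR} from a biderivation.

\begin{lem}\label{lem:alpha}
Let $\{i,j,k\}=\{1,2,3\}$. Then, in $E$,
\begin{itemize}
\item[(a)] $\U_i=\ker\rho_j\cap\ker\rho_k$ and $\mu=\U_i\cap\ker\rho_i\le Z(\U_i)$;
\item[(b)] $\alpha_i$ is an isomorphism from $\U_1$ onto $\U_i$, and $\rho_i\alpha_i=\rho$ on $\U_1$.
\end{itemize}
\end{lem}

\begin{proof}
(a) For $i=1$ the first equality follows from \eqref{eq:normal}. The kernel of $\rho_3$ is the normal closure of $G$, which equals $[\Theta,G]G$ because $E=\Theta G$. Since $\Theta\cap G=1$, we get $\Theta\cap\ker\rho_3=\U_2$. The case $i=3$ is symmetric. Hence $\mu$ is the intersection of the three kernels. By Lemma \ref{lem:known}(a) it centralizes $\U_1\Theta$, which contains every $\U_i$.

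(b) By symmetry we may take $i=2$. As $\alpha_2(s)\in\Theta$ commutes with $\U_1$,
\[
\alpha_2(st)=t^{-1}\alpha_2(s)\rho(t)=\alpha_2(s)\alpha_2(t)\qquad(s,t\in\U_1).
\]
By (a), an element $t^{-1}gh^{\vfi}$ lies in $\U_2$ if and only if $h=1$ and $g=\rho(t)$. So $\alpha_2$ is a bijection onto $\U_2$, by the uniqueness in \eqref{eq:normal}, and clearly $\rho_2\alpha_2(t)=\rho(t)$.
\end{proof}

\subsection{Verbal subgroups}

We first recall the standard separation of a set of words into a power word and commutator words (cf.\ \cite[Chapter 1]{Neumann}).

\begin{lem}\label{lem:words}
Let $w$ be a set of words. Put $w^{\circ}=w(F_\infty)\cap F_\infty'$ and let $w(\mathbb Z)=n\mathbb Z$. Then $w(Y)=Y^nw^{\circ}(Y)$ for every group $Y$. If $Y/Y'$ is torsion-free, then $w(Y)\cap Y'=w^{\circ}(Y)$.
\end{lem}

\begin{proof}
We have $x_1^n\in w(F_\infty)$, and each element of $w(F_\infty)$ is an $n$th power modulo $F_\infty'$, hence modulo $w^{\circ}$. So $Y^n\le w(Y)$, and each element of $w(Y)$ has the form $y^nc$ with $c\in w^{\circ}(Y)$. Suppose that $y^nc\in Y'$ and $Y/Y'$ is torsion-free. Then $n=0$ or $y\in Y'$. In the latter case $y^n$ is a value of $v^n\in w^{\circ}$ for some commutator word $v$.
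\end{proof}

\begin{prop}\label{prop:verbal}
Let $w$ be a set of commutator words and put $V_i=V_i(G)=w(E)\cap\U_i$. Then
\begin{itemize}
\item[(a)] $\alpha_i(V_1)=V_i$ and $\rho_i(V_i)=w(G)$;
\item[(b)] $w(E)=V_1V_2V_3$ and $w(E)/(w(E)\cap\mu)\simeq w(G)\times w(G)\times w(G)$;
\item[(c)] the map induced by an epimorphism $G\to\bar G$ sends $V_i(G)$ onto $V_i(\bar G)$.
\end{itemize}
\end{prop}

\begin{proof}
If the element $u$ in \eqref{eq:normal} belongs to $w(E)$, then $g=\rho_2(u)$ and $h=\rho_3(u)$ belong to $w(G)$, and therefore $t\in V_1$. Thus
\begin{equation}\label{eq:verbal}
w(E)=V_1\,w(G)\,w(G)^{\vfi}.
\end{equation}
Since $\rho(V_1)\le w(G)$, the uniqueness in \eqref{eq:normal} shows that $\alpha_i(t)\in w(E)$ if and only if $t\in V_1$. So $\alpha_i(V_1)=V_i$. In the same way \eqref{eq:verbal} gives (c) for $i=1$. The other cases of (c) follow because induced maps commute with the $\alpha_i$.

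We claim that all values in $G$ of a word $v(x_1,\dots,x_r)\in w(F_\infty)$ lie in $\rho(V_1)$, and we use induction on $r$. As $v$ is a commutator word, $v(x_1,1,\dots,1)=1$. This settles the case $r=1$, and for $r>1$ it gives
\[
v(g_1,g_2^{\vfi},\dots,g_r^{\vfi})=t\,v(1,g_2,\dots,g_r)^{\vfi}\quad\text{with }t\in V_1 .
\]
Applying $\rho$, we find $v(g_1,\dots,g_r)=\rho(t)\,v(1,g_2,\dots,g_r)$. The word $v(1,x_2,\dots,x_r)$ lies in $w(F_\infty)$ and has fewer variables, so the claim follows. Hence $\rho_i(V_i)=\rho(V_1)=w(G)$, which completes (a).

Finally, $\rho(t)=t\alpha_2(t)$ and $\rho(t)^{\vfi}=t\alpha_3(t)$, so $w(G)\le V_1V_2$ and $w(G)^{\vfi}\le V_1V_3$. By \eqref{eq:verbal}, $w(E)=V_1V_2V_3$. The isomorphism in (b) is induced by $(\rho_1,\rho_2,\rho_3)$.
\end{proof}

In particular, $E'=\U_1\U_2\U_3$.

\subsection{Covers and central products}

For the rest of this section we work in $\nu(G)$. Let $A=G^{ab}$ and let $\Omega(G)$ be the kernel of the natural map $\Delta(G)\to\Delta(A)$. For finitely generated $A$, the next lemma is essentially due to Blyth, Fumagalli and Morigi \cite{BFM}.

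\begin{lem}\label{lem:omega}
\begin{itemize}
\item[(a)] The group $\Omega(G)$ is generated by the elements $[g^n,g^{\vfi}]$ with $g^n\in G'$. It has exponent at most $2$, and it is trivial if $A$ has no element of order $2$.
\item[(b)] If $A$ is a direct sum of cyclic groups, then $\Delta(A)$ has a complement in $\nu(A)'$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $g^n\in G'$ with $n\ne0$. Then $[g^n,g^{\vfi}]=\delta(g)^n$ lies in $\Omega(G)$, and its square is $\beta(g^n,g)=1$. If $gG'$ has odd order $m$, then also $\delta(g)^{m^2}=\delta(g^m)=1$, so $\delta(g)^n=1$.

It remains to see that these elements generate $\Omega(G)$. Let $d=\prod_l\delta(c_l)^{\pm1}\in\Omega(G)$, with $c_l\in A$. Then $\sum_l\pm c_l\otimes c_l=0$ in $A\otimes A$, and hence in $A_0\otimes A_0$ for some finitely generated subgroup $A_0$ containing the $c_l$. Write $A_0=\bigoplus\langle a_i\rangle$ with $\langle a_i\rangle\simeq\mathbb Z/n_i\mathbb Z$. Expanding by Lemma \ref{lem:known}(c), we get
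\[
d=\prod_i\delta(a_i)^{k_i}\prod_{i<j}\beta(a_i,a_j)^{k_{ij}} .
\]
The same expansion in $A_0\otimes A_0$ gives
\[
\sum_ik_i\,a_i\otimes a_i+\sum_{i<j}k_{ij}(a_i\otimes a_j+a_j\otimes a_i)=0 .
\]
Therefore $n_i\mid k_i$ and $\gcd(n_i,n_j)\mid k_{ij}$. The factors involving $\beta$ are thus trivial, and the others have the required form.

(b) Let $A=\bigoplus\langle a_i\rangle$, with a totally ordered index set. The group $\Delta(A)$ is generated by the elements $a_i\otimes a_i$ and $a_i\otimes a_j+a_j\otimes a_i$. So the elements $a_i\otimes a_j$ with $i<j$ generate a complement.
\end{proof}

Let $\hat G\to G$ be a central extension with kernel $Z$, and let $\hat g$ denote any preimage of $g$. By \cite[Proposition 7]{BJR} there is an epimorphism
\[
\hat\rho\colon\U_1(G)\to\hat G',\qquad[g,h^{\vfi}]\mapsto[\hat g,\hat h].
\]
We call $\hat G$ a \emph{cover} of $G$ if $\ker\hat\rho=\Delta(G)$. We do not require $Z\le\hat G'$. If $G=F/R$ with $F$ free, then $F/[R,F]$ is a cover; this is the formula $G\wedge G\simeq F'/[R,F]$ (see \cite{BFM}). In particular, a free group is a cover of itself. The Schur covering groups of a finite group are also covers \cite{BJR}.

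Fix a cover $\hat G$ and a quotient $B$ of $\nu(A)$, and let $\pi\colon\nu(G)\to B$ be the natural map. Put $K=\hat G\times B$. The subgroup $M=Z\times B'$ is central in $K$, so we may form
\[
Q=(K\times K\times K)/\{(yz,y,z)\mid y,z\in M\}.
\]
The three coordinate maps $\iota_i\colon K\to Q$ are injective, and $Q$ is the central product of their images. Define
\[
\lambda\colon\U_1(G)\to K',\qquad\lambda(t)=(\hat\rho(t),\pi(t)).
\]
Since $B'$ is central in $B$, a check on generators gives
\begin{equation}\label{eq:action}
\lambda(t)^{(\hat g,b)}=\lambda(t^g)\qquad(g\in G,\ b\in B).
\end{equation}

Lifting a subgroup of a direct power of $G$ to a cover, and then factoring out a central subgroup, is a known device; compare \cite[Section 4]{Sidki} and \cite[Theorem 3.2]{Liedtke}. The factor $B$ is added here in order to detect $\Delta(G)$.

\begin{prop}\label{prop:embed}
There is a homomorphism $\Lambda\colon\nu(G)\to Q$ such that $\Lambda\alpha_i=\iota_i\lambda$ for $i=1,2,3$ and
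\[
\ker\Lambda=\ker\lambda=\Delta(G)\cap\ker\pi .
\]
If $\pi(\Delta(G))=B'$, then $\lambda$ maps onto $K'$.
\end{prop}

\begin{proof}
Set
\[
\Lambda(g)=\iota_1(\hat g,\pi(g))\,\iota_2(\hat g,1),\qquad
\Lambda(g^{\vfi})=\iota_1(\hat g,\pi(g^{\vfi}))\,\iota_3(\hat g,1).
\]
For $z\in M$ we have $\iota_1(z)\iota_2(z)=\iota_1(z)\iota_3(z)=1$. So these elements do not depend on the choice of $\hat g$, and they define homomorphisms on $G$ and $G^{\vfi}$. Moreover $[\Lambda(g),\Lambda(h^{\vfi})]=\iota_1\lambda([g,h^{\vfi}])$. By \eqref{eq:action} the defining relations of $\nu(G)$ are preserved. Hence $\Lambda$ is well defined and $\Lambda\alpha_1=\iota_1\lambda$.

Let $t\in\U_1(G)$. The element $\rho(t)\in G'$ is killed by $\pi$ and has $\hat\rho(t)$ as a preimage in $\hat G$. As $(1,\pi(t))\in M$, we obtain
\[
\Lambda(\rho(t))=\iota_1(\hat\rho(t),1)\,\iota_2(\hat\rho(t),1)=\iota_1\lambda(t)\;\iota_2\lambda(t).
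\]
Thus $\Lambda\alpha_2=\iota_2\lambda$, and likewise $\Lambda\alpha_3=\iota_3\lambda$.

The composite of $\Lambda$ with the projection $Q\to G\times G\times G$ is $(\rho_1,\rho_2,\rho_3)$. So $\ker\Lambda\le\U_1(G)$, whence $\ker\Lambda=\ker\lambda=\Delta(G)\cap\ker\pi$. Finally, $\lambda(\Delta(G))=1\times\pi(\Delta(G))$ and $\hat\rho$ maps onto $\hat G'$. This gives the last assertion.
\end{proof}

\subsection{Proofs of Theorems A and B}

\begin{proof}[Proof of Theorem A]
Write $G=F/R$ with $F$ free, and of finite rank if $G$ is finite.

\smallskip
\noindent\emph{Step 1: the free group.} We apply Proposition \ref{prop:embed} to $F$, regarded as its own cover. We take $A=F^{ab}$ and $B=\nu(A)/C$, where $C$ is a complement to $\Delta(A)$ in $\nu(A)'$. Since $\Omega(F)=1$, the map $\Lambda$ is injective, and $\lambda$ is an isomorphism onto $K'=F'\times B'$. Identify $\nu(F)$ with its image in $Q$ and put $K_i=\iota_i(K)$. Then
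\[
\alpha_i=\iota_i\lambda,\qquad K_i'=\U_i(F),\qquad Q'=\nu(F)'.
\]

Here $M\le K'$ and $K^{ab}\simeq A\times A\times A$. Hence $Q/Q'=K^{ab}\times K^{ab}\times K^{ab}$ is free abelian, $K_i\cap Q'=K_i'$, and each $K_iQ'/Q'$ is a direct factor of $Q/Q'$. The subgroup $\nu(F)/Q'$ is a direct factor as well. Indeed, the $F$-components of the last two coordinates define a map $Q/Q'\to A\times A$ which is bijective on it.

Let $w$ be a set of commutator words. We claim that
\begin{equation}\label{eq:free}
w(K_i)=V_i(F).
\end{equation}
By Proposition \ref{prop:verbal}(a) it suffices to show that $\lambda(V_1(F))=w(F)\times w(B)$. The left side is contained in the right, because $\lambda$ is the restriction of the homomorphism $(\rho,\pi)\colon\nu(F)\to K$. It projects onto $w(F)$, again by Proposition \ref{prop:verbal}(a). So we need only check that it contains $1\times w(B)$.

Write each word of $w$ modulo $\gamma_3(F_\infty)$ as a product of powers of the $[x_r,x_s]$ with $r<s$, and let $m$ be the greatest common divisor of all the exponents. Then $w(Y)=(Y')^m$ for every group $Y$ of class at most $2$. This applies to $B$ and to the subgroups $\langle f,f^{\vfi}\rangle$ of $\nu(F)$, where $f\in F$. Hence $\Delta(F)^m\le V_1(F)$ and $\lambda(\Delta(F)^m)=1\times w(B)$. This proves \eqref{eq:free}.

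\smallskip
\noindent\emph{Step 2: passage to $G$.} Let $q\colon\nu(F)\to\nu(G)$ be the natural epimorphism and put $J=Q'\cap\ker q$. We show that $J$ is normal in $Q$. Write $u\in J$ as $\alpha_1(t_1)\alpha_2(t_2)\alpha_3(t_3)$ with $t_i\in\U_1(F)$. Then $\rho(q(t_i))=\rho_i(q(u))=1$, so $q(t_i)$ lies in the central subgroup $\mu(G)$. For $(f,b)\in K$, formula \eqref{eq:action} gives
\[
[u,\iota_i(f,b)]=\iota_i\big([\lambda(t_i),(f,b)]\big)=\alpha_i([t_i,f]).
\]
The image of this element under $q$ is $\alpha_i([q(t_i),q(f)])=1$. Hence $[J,K_i]\le J$ for each $i$, as required.

Put $P=Q/J$, $H_i=K_iJ/J$ and $S=\nu(F)/J$, and let $\sigma$ be induced by $q$. Then $S'=P'$, so $S$ is normal in $P$. With $N=\U_1(F)\cap\ker q$, Lemma \ref{lem:alpha}(b) for $F$ and for $G$ gives
\[
K_i\cap J=\U_i(F)\cap\ker q=\alpha_i(N)=\iota_i\lambda(N).
\]
So each $H_i$ is isomorphic to $H=K/\lambda(N)$. Part (a) is now immediate. By \eqref{eq:free} and Proposition \ref{prop:verbal}(c), we have $\sigma(w(H_i))=V_i(G)$. Part (b) follows from Proposition \ref{prop:verbal}(b) and Lemma \ref{lem:known}(a),(b).

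\smallskip
\noindent\emph{Step 3: the laws.} Let $e$ be the exponent of $\nu(G)$, with $e=0$ if it is infinite, and put $v=\{x_1^e\}$. As $P/P'=Q/Q'$ is torsion-free, Lemma \ref{lem:words} gives
\[
P^e\cap P'=v^{\circ}(P)=v^{\circ}(H_1)v^{\circ}(H_2)v^{\circ}(H_3).
\]
This group is trivial by (b), because $v^{\circ}(\nu(G))=1$.

Let $Y$ be one of $S,H_1,H_2,H_3$, and let $u\in Y\cap P^e$. Since $YP'/P'$ is a direct factor of $P/P'$, there is $y\in Y$ with $uy^{-e}\in P'$. Then $uy^{-e}\in P^e\cap P'=1$. Thus $Y\cap P^e=Y^e$. It follows that $P/P^e$ is a central product of three copies of $H/H^e$, and that $\sigma$ factors through $SP^e/P^e\simeq S/S^e$. We replace $P$, $H$ and $S$ by these quotients. This does not change $P'$, so (a) and (b) remain true, and now $H^e=1$.

The group $\nu(G)$ is a section of $H\times H\times H$, so it satisfies the laws of $H$. Conversely, suppose that $w(\nu(G))=1$ for a set of words $w$, and let $n$ be as in Lemma \ref{lem:words}. Then $e\mid n$, and $w^{\circ}(H)=1$ by (b). Hence $w(H)=H^nw^{\circ}(H)=1$. Finally, if $G$ is finite, then $H'$ is finite, $e>0$, and $H/H'$ is finitely generated of exponent dividing $e$. So $H$ is finite.
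\end{proof}

\begin{proof}[Proof of Theorem B]
Assume (a). Let $g^n\in G'$ and choose $t\in\U_1(G)$ with $\rho(t)=g^n$, so that $g^n=t\alpha_2(t)=\alpha_2(t)t$. By Lemma \ref{lem:known}(a),(b),
\[
[g^n,g^{\vfi}]=[t,g^{\vfi}]=[t,g].
\]
Write $g=xy$ with $x\in P_1$ and $y\in P_2P_3$. Then $t^{-1}x^n=\alpha_2(t)y^{-n}$ lies in $P_2P_3$, so it commutes with $x$. Therefore $t$ commutes with $x$. It also commutes with $y$, since $t\in P_1$. Hence $[t,g]=1$, which is (b).

Conversely, (b) means that $\Omega(G)=1$, by Lemma \ref{lem:omega}(a). Apply Proposition \ref{prop:embed} with any cover of $G$ and with $B=\nu(G^{ab})$. Then $\Lambda$ is injective, and (a) holds with $P_i=\iota_i(K)$. If $G^{ab}$ is a direct sum of cyclic groups, take instead $B=\nu(G^{ab})/C$ with $C$ a complement as in Lemma \ref{lem:omega}(b). The map $\Lambda$ is still injective and $\lambda$ maps onto $K'$, so $P_i'=\Lambda(\U_i(G))$.
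\end{proof}

\begin{ex}
The group $G=Q_8$ does not satisfy the conditions of Theorem B. Otherwise $G\otimes G$ would embed in $(G\wedge G)\times(G^{ab}\otimes G^{ab})$. This product has exponent $2$, because the Schur multiplier of $Q_8$ is trivial. However, $Q_8\otimes Q_8\simeq C_2\times C_2\times C_4\times C_4$ by \cite{BJR}.
\end{ex}

\section{The admissible words for $\nu(G)$ and $\chi(G)$}

Two lemmas are needed for Theorem C. The first says that, over a free group, a decomposition into three isomorphic factors has to follow the subgroups $\U_i$.

\begin{lem}\label{lem:rigid}
Let $E$ be $\nu(F_\infty)$ or $\chi(F_\infty)$. If $w(E)$ is a central product of three isomorphic subgroups, then $w\subseteq F_\infty'$ and $[V_2,V_3]=1$.
\end{lem}

\begin{proof}
We may assume that $w(F_\infty)\ne1$, so that $w(F_\infty)$ is a non-abelian free group. Then the three factors $C_1,C_2,C_3$ are non-abelian, and none of them lies in $\mu$. So for each $j$ there is an $i$ with $\rho_i(C_j)\ne1$.

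For fixed $i$, the groups $\rho_i(C_j)$ are pairwise commuting normal subgroups of $w(F_\infty)$. A non-trivial normal subgroup of a non-abelian free group has trivial centralizer, so at most one of them is non-trivial. After renumbering, we therefore have $C_i\le\U_i$ and $\rho_i(C_i)=w(F_\infty)$. In particular $w(E)\le E'$, and applying $\rho$ gives $w\subseteq F_\infty'$. Moreover $V_i\le C_i\mu$, so $[V_2,V_3]=1$ by Lemma \ref{lem:alpha}(a).
\end{proof}

\begin{lem}\label{lem:magnus}
Let $w\subseteq F_\infty'$ and $w\not\subseteq F_\infty''$. Then $[V_2,V_3]\neq1$ in $\chi(F_\infty)$.
\end{lem}

\begin{proof}
Put $A=F_\infty^{ab}$ and write $\bar g$ for the image of $g$ in $A$. Let $\mathcal R$ be the free associative algebra on $e_1,e_2,\dots$ over the integral domain $\mathbb ZA$. Consider the Magnus homomorphism
\[
g\mapsto m(g)=\begin{pmatrix}\bar g&d(g)\\0&1\end{pmatrix},\qquad d(x_i)=e_i .
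\]
Here $d(g)$ is a $\mathbb ZA$-linear combination of those $e_i$ for which $x_i$ occurs in $g$. By Magnus' theorem \cite{Magnus}, $\ker m=F_\infty''$.

Let $\mathcal T$ be the group of upper triangular $4\times4$ matrices over $\mathcal R$ with diagonal entries in $A$. The matrices which agree with the identity outside position $(1,4)$ form an abelian normal subgroup $U$ of $\mathcal T$. Using $2\times2$ blocks, define homomorphisms from $F_\infty$ and $F_\infty^{\vfi}$ to $\mathcal T$ by
\[
\xi(g)=\begin{pmatrix}\bar gI&d(g)I\\0&I\end{pmatrix},\qquad
\xi(h^{\vfi})=\begin{pmatrix}m(h)&0\\0&m(h)\end{pmatrix}.
\]
The products $\xi(g)\xi(h^{\vfi})$ and $\xi(h^{\vfi})\xi(g)$ agree outside position $(1,4)$, where their entries are $d(g)d(h)$ and $d(h)d(g)$. Taking $h=g$, we see that $\xi$ defines a homomorphism on $\chi(F_\infty)$. Also $\xi(\U_1)\le U$, so $\xi(\U_1')=1$.

Choose $v(x_1,\dots,x_r)\in w\setminus F_\infty''$, and put $g=v(x_1,\dots,x_r)$ and $h=v(x_{r+1},\dots,x_{2r})$. Since $g,h\in F_\infty'\setminus F_\infty''$, the elements $d(g)$ and $d(h)$ are non-zero linear forms in disjoint sets of variables. So they do not commute, and $\xi([g,h^{\vfi}])\ne1$.

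By Proposition \ref{prop:verbal}(a), $g=s\alpha_2(s)$ and $h^{\vfi}=t\alpha_3(t)$ for some $s,t\in V_1$. As $[\U_1,\Theta]=1$,
\[
[g,h^{\vfi}]=[s,t]\,[\alpha_2(s),\alpha_3(t)].
\]
The first factor is killed by $\xi$, so the second is a non-trivial element of $[V_2,V_3]$.
\end{proof}

\begin{proof}[Proof of Theorem C]
The conditions on $w$ are necessary by Lemmas \ref{lem:rigid} and \ref{lem:magnus}. Sufficiency in (a) is part of Theorem A.

For (b), let $w\subseteq F_\infty''$. By Proposition \ref{prop:verbal} and Lemma \ref{lem:known}(a), the group $w(\chi(G))$ is the product of the isomorphic normal subgroups $V_1,V_2,V_3$, and $V_1$ commutes with the other two. We have $[\U_2,\U_3]\le\U_2\cap\U_3=\mu\le Z(\U_2)$, so the Three Subgroup Lemma yields $[\U_2',\U_3]=1$. Moreover $\rho_2(V_2)\le G''=\rho_2(\U_2')$, and hence $V_2\le\U_2'\mu$. As $\mu\le Z(\U_3)$, we conclude that $[V_2,V_3]=1$.
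\end{proof}

\section{Applications}

\subsection{Nilpotency class and derived length}

For words in $\gamma_3(F_\infty)$, the factor $w(H)$ of Theorem A can be computed in any cover of $G$, up to a central subgroup of exponent at most $2$.

\begin{cor}
Let $\hat G$ be a cover of $G$ and let $w\subseteq\gamma_3(F_\infty)$. Then $\hat\rho$ maps $V_1(G)\simeq w(H)$ onto $w(\hat G)$, with kernel contained in $\Omega(G)$.

If $G$ satisfies the conditions of Theorem B, then $w(\nu(G))$ is a central product of three copies of $w(\hat G)$. If in addition $G$ is non-abelian and nilpotent (respectively, soluble), then $\nu(G)$ and $\hat G$ have the same class (respectively, derived length).
\end{cor}

\begin{proof}
Choose an epimorphism $p\colon F\to\hat G$ with $F$ free, and let $q\colon\nu(F)\to\nu(G)$ be induced by the composite $F\to G$. Then $\hat\rho q=p\rho$ on $\U_1(F)$. By Proposition \ref{prop:verbal}, $\hat\rho(V_1(G))=p(w(F))=w(\hat G)$. The kernel is $V_1(G)\cap\Delta(G)$, which lies in $\Omega(G)$ because $w(\nu(G^{ab}))=1$. For the last assertion, use the words defining $\gamma_k$ for $k\ge3$ and the $k$th derived subgroup for $k\ge2$.
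\end{proof}

\subsection{Laws and the exponent of $\nu(G)$}

The next result describes the laws of $\nu(G)/\Delta(G)$, which is isomorphic to $\chi(G)/R(G)$ by \cite{NR2}.

\begin{theorem}\label{thm:laws}
Let $G$ be a group and $w$ a set of words. Then $\nu(G)/\Delta(G)$ satisfies the laws $w$ if and only if some cover of $G$ does.
\end{theorem}

\begin{proof}
Proposition \ref{prop:embed} with $B=1$ embeds $\nu(G)/\Delta(G)$ in a central product of three copies of any given cover. This proves one implication.

Suppose that $w(\nu(G))\le\Delta(G)$. Write $G=F/R$ with $F$ free, and let $q\colon\nu(F)\to\nu(G)$ be the natural map. Applying $\rho$ gives $w(G)=1$, so $w(F)\le R$. Let $c\in w(F)\cap F'=w^{\circ}(F)$. By Proposition \ref{prop:verbal}(a), $c=\rho(t)$ for some $t\in w^{\circ}(\nu(F))\cap\U_1(F)$, and $q(t)\in\Delta(G)$ by hypothesis. In the cover $F/[R,F]$ we thus have $c[R,F]=\hat\rho(q(t))=1$. It follows that $w(F)[R,F]\cap F'=[R,F]$. Therefore $F/w(F)[R,F]$ is again a cover of $G$, and it satisfies $w$.
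\end{proof}

For a finite group $G$, let $e(G)$ be the least exponent of a finite cover of $G$. The finite covers are the finite central extensions with the projective lifting property, and Sambonet \cite{Sambonet} showed that this least exponent is attained by his unitary cover. For $p$-groups with $p$ odd, \cite[Section 4]{BOMR} gives the upper bound $\exp(G\otimes G)\exp(G^{ab})$ for the exponent of $\nu(G)$. We can now replace it by an equality.

\begin{cor}
Let $G$ be a finite group. Then $\exp(\nu(G)/\Delta(G))=e(G)$, and $\exp(\nu(G))$ is either $e(G)$ or $2e(G)$. If $|G:G'|$ is odd, then
\[
\exp(\nu(G))=e(G).
\]
\end{cor}

\begin{proof}
If $w=\{x_1^n\}$ with $n>0$ and $F$ has finite rank, then the cover constructed in Theorem \ref{thm:laws} is finitely generated, central-by-finite and periodic, hence finite. This gives the first assertion.

Put $e=e(G)$, $k=e(e-1)/2$ and $A=G^{ab}$. Let $u\in\nu(G)$, so that $u^e\in\Delta(G)$. Write the image of $u$ in $\nu(A)$ as $y=t\,a\,b^{\vfi}$, as in \eqref{eq:normal}. Since $\nu(A)$ has class at most $2$ and $A^e=1$, we have $y^e=[b^{\vfi},a]^k$. Now $y^e$ lies in $\Delta(A)$, which is a direct factor of $\nu(A)'$. So $y^e$ is a $k$th power in $\Delta(A)$. Thus
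\[
u^e=d^kz\quad\text{with }d\in\Delta(G)\text{ and }z\in\Omega(G).
\]
We have $z^2=1$. We also have $d^e=1$, because $\delta(g)^e=[g^e,g^{\vfi}]=1$ for all $g\in G$. Hence $u^{2e}=1$. If $|A|$ is odd, then $\Omega(G)=1$ and $\Delta(G)\simeq\Delta(A)$ has odd order, so $u^e=1$.
\end{proof}

The factor $2$ cannot be omitted in general: $e(C_2)=2$, whereas $\nu(C_2)$ is dihedral of order $8$.

\end{document}
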